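# Continuum Field Model of Street Canyon: Global Optima in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The six optimal signal control problems of the street canyon are considered. They minimize total travel time, emissions and pollutant concentrations, and Duras solved them by full search on a grid. We prove that their global optima can be computed to $L$ binary digits in time polynomial in $L$, in the number of signal cycles and in the size of the data. This holds for every fixed number of junctions, with unequal cycles, shock waves and spillback of queues. In the two concentration problems the pollutants are passive and the wind is given. The exact vehicular field, the discretization scheme, the method of comparison of routes and the algorithm are presented.

## 1. Introduction.

This article takes up the control model formulated by Duras in [1] and treated numerically in [2]. We keep the labels **E**, **B**, **F** and **O** of [1]. In [2] the problems **O1–O6** are solved by finite differences and a full search over five control parameters, and the error is not estimated. A search with step $\delta$ visits of order $\delta^{-5}$ controls, so its cost is exponential in the number of digits resolved. We give an algorithm with a guaranteed error whose cost is polynomial in the number of digits.

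We assume the following. All data are rational, and $T$ is the time of simulation.

**M1. Control.** There are $m\ge2$ junctions at $0=a_1<\dots<a_m=a$. In [1, 2], $m=2$. The control $u\in\mathbb R^{3m-1}$ consists of green times $g_i$, cycle times $C_i$ and offsets $F_i$, with $F_1=0$. Junction $i$ is red during the intervals
$$[F_i+jC_i+g_i,\;F_i+(j+1)C_i],\qquad j\in\mathbb Z. \tag{1.1}$$
The admissible domain $U$ is a nonempty compact polytope on which $0<g_i<C_i$ and $0\le F_i\le C_i$.

**M2. Vehicles.** As in **E6–E7**, each lane and vehicle type forms a separate stream obeying Greenshields' law. For a given stream we divide the density by the jam density and lengths by the free flow speed, and we orient $x$ along the traffic. Then
$$\rho_t+f(\rho)_x=0,\qquad f(\rho)=\rho(1-\rho),\qquad 0\le\rho\le1 . \tag{1.2}$$
The equation holds on the whole line, which includes the approach roads. The initial density is piecewise constant with finitely many pieces.

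In place of the prescribed boundary densities **B5** we use the usual stop-line condition. The density is an entropy solution away from the red lights, and its flux vanishes on both sides of each red light (compare [3]). This solution is unique, because the entropy flux $\operatorname{sgn}(\rho-\rho')(f(\rho)-f(\rho'))$ of two solutions vanishes at red lights.

**M3. Pollutants.** For **O3** and **O6** only, we replace the gas equations **E1–E5** by advection and diffusion, with a constant axial wind $v$ and a diffusivity $\kappa>0$. The canyon has height $c$. As in [1], the sources lie on the road, the walls and the road are impervious, and the concentration is prescribed on the three open faces.

**M4. Functionals.** We minimize
$$J(u)=\Lambda(u)+\sum_j\int_0^T\!\!\int_0^a\varphi_j(t,x)\,\eta_j(\rho_j(t,x;u))\,dx\,dt . \tag{1.3}$$
The sum is finite, each $\rho_j$ is the density of a stream, $\Lambda$ is affine, and each $\eta_j$ is continuous and piecewise polynomial. The weight $\varphi_j$ is either $1$ or the function (4.1) below.

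This form covers all six functionals. For travel time **F1**, $\varphi=1$ and $\eta$ is linear. For emissions **F2**, $\varphi=1$ and $\eta$ is the piecewise quadratic law **E8**. For concentrations **F3**, the weight is (4.1), and we omit a constant independent of $u$. The substitute canyons in **F4–F6** contribute $\Lambda$.

Let $S$ bound the bit length of the data, with polynomials written densely, and the ratios $T/C_i$ on $U$. For **O3** and **O6**, let it also bound $|v|a/\kappa$, $\kappa T/a^2$ and $\kappa T/c^2$. The word *polynomial*, and the symbol $\mathrm{poly}$, refer to a bound by a polynomial in $S+L$ that depends only on $m$. Time is counted in bit operations.

## 2. General results.

Fix $m$. Under **M1–M4** the following hold for every integer $L\ge1$, with deterministic algorithms.

**R1. Approximation over the whole control domain.** In polynomial time one can compute a partition of $U$ into polynomially many sets, each given by polynomial sign conditions, and a rational function on each set. The resulting function $\tilde J$ satisfies
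$$|J(u)-\tilde J(u)|\le2^{-L}\qquad\text{for all }u\in U. \tag{2.1}$$

**R2. Global optimum.** The minimum $J^\star$ of $J$ on $U$ is attained. In polynomial time one can compute a rational control $u_L\in U$ and a rational number $\lambda$ with
$$\lambda-2^{-L-2}\le J^\star\le J(u_L)\le\lambda+2^{-L-2}. \tag{2.2}$$
In particular, this holds for each of **O1–O6**.

**R3. Several criteria.** Let $J_1,\dots,J_6$ be the six functionals, and let rational bounds $\lambda_1,\dots,\lambda_6$ be included in the data. In polynomial time one can either find $u\in U$ with $J_i(u)\le\lambda_i+2^{-L}$ for all $i$, or establish that no $u\in U$ satisfies $J_i(u)\le\lambda_i$ for all $i$.

We know of no earlier algorithm for signal timing in the continuous kinematic wave model with a guarantee such as **R2**. The Lax–Hopf method [4, 5] evaluates the traffic exactly for one given control. Mixed integer programs [6, 7] optimize on general networks, but they discretize time and come with no polynomial bound. In [8] they treat emissions through a fitted relation with link occupancy. Analytical designs are known for a stationary ring road [9], and approximation guarantees for offsets are known in a model with sinusoidal flows [10]. Gradient methods can stop at local optima, of which there may be many [11].

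Several of our tools are known. The formula in **L1** is a case of the variational theory [4, 5]. The reduction of a concentration functional to a weight independent of the control is used in [12, 13]. Geometrically graded quadrature is classical [14], as are the exchange of crossing shortest paths and real algebraic computation [15]. The new steps are the reduction of (1.3) to integrals whose singular points solve quadratic equations (**L4**), and the polynomial bound on the dependence of the vehicle counts on the control (**L7**).

## 3. Exact vehicular field.

We consider one stream in the units of **M2**. Its vehicle count $N$ is defined by $N_t=f(\rho)$, $N_x=-\rho$ and $N(0,0)=0$. For all real $\tau,z$ put
$$K(\tau,z)=\max_{0\le r\le1}\,(\tau f(r)-zr)=\begin{cases}(\tau-z)^2/(4\tau),&|z|<\tau,\\ \max(0,-z),&|z|\ge\tau.\end{cases} \tag{3.1}$$
This function is subadditive, positively homogeneous and nondecreasing in $\tau$.

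Without lights, the count evolves by the Hopf–Lax formula [16, §§3.3–3.4]:
$$(H_\tau N)(x)=\min_y\,[N(y)+K(\tau,x-y)] .$$
The operator $H_\tau$ commutes with minima and with addition of constants. It maps $K(\tau',\cdot)$ to $K(\tau+\tau',\cdot)$ for $\tau'\ge0$. Every count satisfies $N(t,x)\le N(t,y)+K(0,x-y)$, and therefore $N\le H_\tau N\le N+\tau/4$. We write $N^0(t,\cdot)=H_tN(0,\cdot)$.

A *phase* $q$ is a red interval that meets $(0,T)$, with its negative times removed. We denote it by $[b_q,e_q]$, and its position by $x_q$. There are $n=O(S)$ phases. We order them by $b_q$, break ties by junction number, and write $p\prec q$ for this order. Put
$$Q_q=N(b_q,x_q),\qquad \omega(p,q)=K(b_q-e_p,\;x_q-x_p)\quad(p\prec q).$$

**L1.** *The count is constant along each phase, and*
$$N(t,x)=\min\Big\{N^0(t,x),\ \min_{q:\,b_q\le t}\,[Q_q+K(t-e_q,x-x_q)]\Big\}, \tag{3.2}$$
$$Q_q=\min\Big\{N^0(b_q,x_q),\ \min_{p\prec q}\,[Q_p+\omega(p,q)]\Big\}. \tag{3.3}$$
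*This holds for any finite family of phases that are disjoint at each junction.*

*Proof.* Suppose that the set $R$ of red positions is constant on $(t_0,t_1)$. We claim that on this interval
$$N(t,x)=\min\Big\{H_{t-t_0}N(t_0,\cdot)(x),\ \min_{\xi\in R}\,[N(t_0,\xi)+K(0,x-\xi)]\Big\}. \tag{3.4}$$
Every term on the right is at least $N(t_0,x)$. Hence the right side has the correct initial value and is constant in $t$ at each $\xi\in R$, so the flux there is zero.

Away from $R$, every term solves $N_t=f(-N_x)$ almost everywhere, and its second $x$-derivative is at most $1/(2(t-t_0))$. Both properties pass to the minimum. They give (1.2) and Oleinik's entropy condition, which proves (3.4).

Now insert (3.2) at time $t_0$ into (3.4). The term of a finished phase evolves as (3.2) requires. The term of a running phase becomes $Q_q+K(t-t_0,x-x_q)$. This is at least $Q_q+K(0,x-x_q)$, which occurs in (3.4) and is the term required by (3.2). Induction over the switching times gives (3.2).

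Terms with $b_p=t$ do not lower $N(t,\cdot)$, so they may be kept or omitted. Evaluating (3.2) at $(b_q,x_q)$ gives (3.3). ∎

We now split (3.2) into *patches* of two kinds:
$$\text{plane: }N=A+f(r)t-rx;\qquad\text{fan: }N=A+\frac{(t-e-x+\xi)^2}{4(t-e)}. \tag{3.5}$$
A plane has constant density $r$ and is defined on a polygon with at most three sides, possibly unbounded. A fan is defined on the wedge $|x-\xi|<t-e$, with $e\ge0$. By (3.1), each phase gives one fan and two planes.

For $N^0$, the function $y\mapsto N(0,y)+K(t,x-y)$ is convex on each piece of the initial data. On a piece of density $r$ its minimum is attained at $y=x-(1-2r)t$ if that point is in the piece, and otherwise at an endpoint. The first case gives a plane on a strip. An endpoint gives one fan and two planes.

Thus $N$ is the lower envelope of $O(S)$ patches.

**L2.** *For $u,u'\in U$ we have $|J(u)-J(u')|\le2^{\mathrm{poly}(S)}|u-u'|^{1/2}$.*

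*Proof.* By (1.1), the two controls show different colours on a set of times of measure $O(S^2|u-u'|)$. While the colours agree, (3.4) does not increase $\sup|N-N'|$. While they differ, this distance grows at rate at most $1/4$, since $0\le N_t,N'_t\le1/4$. Hence $\sup|N-N'|=O(S^2|u-u'|)$.

At fixed $t$, every patch is a polynomial of degree at most two in $x$ on an interval. So $\rho$ is affine on each of $O(S^2)$ intervals, and its total variation is $O(S^2)$. The same holds for $\rho'$. Integrating by parts over the canyon gives
$$\int(\rho-\rho')^2dx=-\int(\rho-\rho')(N-N')_x\,dx=O(S^4|u-u'|).$$
The functions $\eta_j$ are Lipschitz and the weights are at most $\max(1,T)$. The Cauchy–Schwarz inequality completes the proof. ∎

## 4. Discretization scheme.

The vehicular field is never discretized. We approximate only the weight, and one integral over a variable that labels characteristics.

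Firstly, we treat the weight, in the original units. The equation of **M3** separates in the three coordinates. Of a unit mass released on the road at $x$, the part $X(s,x)Z(s)$ is still in the canyon after time $s$. With $x_k^\pm=2ka\pm x$, the method of images gives
$$X(s,x)=\frac12\sum_{k\in\mathbb Z}\sum_\pm\pm\,e^{v(x_k^\pm-x)/(2\kappa)}\Big[\operatorname{erf}\frac{a-x_k^\pm-vs}{\sqrt{4\kappa s}}+\operatorname{erf}\frac{x_k^\pm+vs}{\sqrt{4\kappa s}}\Big].$$
The vertical factor $Z(s)$ is the same expression with $(v,a,x)$ replaced by $(0,2c,c)$. Both factors lie in $[0,1]$. By superposition, the time integral of the pollutant mass has the form (1.3) with
$$\varphi(t,x)=\int_0^{T-t}X(s,x)Z(s)\,ds. \tag{4.1}$$

**L3.** *In polynomial time one can compute a rectangular grid, and a polynomial on each rectangle, that approximate $\varphi$ uniformly within $2^{-L}$.*

*Proof.* Let $G_s$ be the one-dimensional heat kernel with diffusivity $\kappa$. Completing the square shows that the term $(k,\pm)$ of $X$ has modulus
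$$\int_0^a e^{v(y-x)/(2\kappa)-v^2s/(4\kappa)}\,G_s(y-x_k^\pm)\,dy .$$
For $k\ne0$ this is at most $e^{S/2}e^{-(|k|-1)^2/S}$. So polynomially many terms suffice, and their exponential factors are at most $2^{\mathrm{poly}}$.

Times $s<2^{-L-1}$ contribute at most $2^{-L-1}$ and can be dropped. Cover the remaining times by polynomially many intervals $[s_0,2s_0]$ with $s_0=2^{-j}T$. On such an interval choose a rational $l$ between $\sqrt{\kappa s_0}$ and $2\sqrt{\kappa s_0}$.

Each error function has an argument $\pm(x-x_*\pm vs)/\sqrt{4\kappa s}$ with $x_*\in a\mathbb Z$. Let $R_0$ be a large integer of polynomial magnitude. Outside the strip
$$|x-x_*|\le2|v|s_0+3R_0l,$$
the argument has modulus at least $R_0$ and a fixed sign on each side. There the error function equals $\pm1$ within $e^{-R_0^2}$. Inside the strip the argument has modulus at most $2S^{3/2}+3R_0$, because $v^2T/\kappa\le S^3$.

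We may therefore replace $\operatorname{erf}$ inside the strip, $s^{-1/2}$ on $[s_0,2s_0]$, and the exponential factor by Taylor polynomials. Polynomial degrees and polynomially many digits in the coefficients give any required accuracy $2^{-\mathrm{poly}}$. Treat $Z$ in the same way, multiply, and integrate exactly in $s$. ∎

Secondly, we decompose one integral of (1.3), with $\varphi$ replaced by its approximation. In the units of the stream, the domain is a rectangle $[0,T]\times[0,\ell]$. Number the patches. Call a patch *active* at a point if it is the first one that attains the minimum there. Almost everywhere, $\rho$ is the density of the active patch. So it suffices to integrate over the active set of each patch.

Fix a patch and sweep it by its characteristics, with $\sigma\in[-1,1]$ and $\tau\in[0,T]$. For a plane put $y=(\ell+T)\sigma$ and
$$t=\tau,\qquad x=y+(1-2r)\tau,\qquad N=A-ry+r^2\tau . \tag{4.2}$$
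For a fan put
$$t=e+\tau,\qquad x=\xi+\sigma\tau,\qquad N=A+\tfrac14(1-\sigma)^2\tau,\qquad\rho=\tfrac12(1-\sigma). \tag{4.3}$$
The Jacobians are $\ell+T$ and $\tau$. The contribution of the patch is $\int_{-1}^1G(\sigma)\,d\sigma$. Here $G(\sigma)$ is the integral of $\varphi\eta$ times the Jacobian over those $\tau$ for which the point lies in the rectangle and the patch is active.

**L4.** *One can form polynomially many polynomials in $\sigma$ of degree at most two, called critical, with the following property. On an interval where no nonzero critical polynomial has a root,*
$$G(\sigma)=\sum_{(k,l)}\big[\Phi_{kl}(\sigma,\tau_k(\sigma))-\Phi_{kl}(\sigma,\tau_l(\sigma))\big],\qquad\tau_k=-\beta_k/\alpha_k\in[0,T]. \tag{4.4}$$
*Here $\alpha_k$ and $\beta_k$ are critical. The sum has polynomially many terms, and the $\Phi_{kl}$ are polynomials of polynomial degree with coefficients at most $2^{\mathrm{poly}}$. The signs of the critical polynomials determine which terms occur.*

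*Proof.* The signs of certain *tests* decide whether a point contributes and which piece of $\varphi$ applies. The tests for the range of $\tau$, the rectangle, the grid, the domains of patches and the comparisons with planes are affine in $(t,x,N)$. Inside the wedge of fan $i$, the comparison with that fan is given by the sign of
$$\Gamma_i=4(t-e_i)(N-A_i)-(t-e_i-x+\xi_i)^2=4tN-(t-x)^2+\text{(affine in }t,x,N). \tag{4.5}$$
The quadratic part is the same for all fans.

On the plane (4.2), direct substitution gives
$$4tN-(t-x)^2=4A\tau-y^2 .$$
So every test has the form $\alpha\tau+\beta(\sigma)$, with $\alpha$ constant and $\deg\beta\le2$.

On a fan $j$ we have $\Gamma_j=0$. Hence $\Gamma_i=\Gamma_i-\Gamma_j$ is affine in $(t,x,N)$. By (4.3), every test has the form $\alpha(\sigma)\tau+\beta$, with $\deg\alpha\le2$ and $\beta$ constant.

In both cases the polynomials
$$\alpha_k,\qquad\beta_k,\qquad\alpha_k\beta_l-\alpha_l\beta_k$$
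have degree at most two. We declare them critical. For a fan we add $(1-\sigma)/2-r_*$ for each breakpoint $r_*$ of $\eta$.

The signs of these polynomials fix the order of the roots $\tau_k$ of the tests with $\alpha_k\not\equiv0$. They also fix the sign of every test between consecutive roots, and the piece of $\eta$. Between consecutive roots the integrand is thus zero or a single polynomial in $(\sigma,\tau)$. Integration in $\tau$ gives (4.4). ∎

Thirdly, we locate the roots of the critical polynomials by rational operations. Let $0<\delta\le1$.

**L5.** *For a nonzero real polynomial $p_2\sigma^2+p_1\sigma+p_0$, one can form at most two real numbers $\mu$ such that every complex root $\zeta$ with $|\zeta|\le11$ has $|\operatorname{Re}\zeta-\mu|\le\delta$ for one of them. They are rational functions of the $p_i$, selected by two successive batches of $O(\log(2/\delta))$ comparisons. Their degree and bit length are polynomial in $\log(2/\delta)$.*

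*Proof.* The first batch finds a coefficient of largest modulus. Divide by it, so that $\max|p_i|=1$. Put $\delta_1=\delta/3000$.

Suppose $|p_2|<\delta_1$. A root with $|\zeta|\le11$ satisfies $|p_1\zeta+p_0|\le121\delta_1$. Since $\max(|p_0|,|p_1|)=1$, this forces $|p_1|\ge1/22$. Therefore $|\zeta+p_0/p_1|\le2662\delta_1\le\delta$. Take $\mu=-p_0/p_1$ if $p_1\neq0$, and no number otherwise.

Suppose $|p_2|\ge\delta_1$. The real parts of the roots are
$$\frac{-p_1\pm\sqrt{\max(\Delta,0)}}{2p_2},\qquad\Delta=p_1^2-4p_0p_2\le5 .$$
It suffices to find the square root within $\delta\delta_1$. If $\Delta\le(\delta\delta_1)^2$, use zero. Otherwise the second batch finds an integer $k\ge-1$ with $1\le4^k\Delta\le4$. Use the Taylor series of the square root at $9/4$. Its coefficients are rational, and it converges geometrically on $[1,4]$. ∎

Finally, we define the quadrature. Apply **L5** to all nonzero critical polynomials, and keep the resulting numbers $\mu_i$ with $|\mu_i|\le12$. Divide $[-1,1]$ at the points
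$$\mu_i\pm2\delta\,(11/10)^k,\qquad0\le k\le k_0, \tag{4.6}$$
where $k_0$ is the least integer with $2\delta(11/10)^{k_0}\ge13$. Discard every interval contained in some $[\mu_i-2\delta,\mu_i+2\delta]$. On each remaining interval, integrate the polynomial that interpolates $G$ at $\nu$ equally spaced points.

**L6.** *For suitable polynomial values of $\nu$ and $\log(1/\delta)$, independent of $u$, the quadrature error is at most $2^{-L}$.*

*Proof.* On $[-1,1]$ we have $|G|\le2^{\mathrm{poly}}$. The discarded intervals therefore contribute at most $\delta\,2^{\mathrm{poly}}$, with a factor that does not depend on $\delta$.

Let a remaining interval have midpoint $\sigma_0$ and half-length $h\le1$. We claim that every root $\zeta$ of a nonzero critical polynomial satisfies $|\zeta-\sigma_0|\ge10h$. This is clear if $|\zeta|>11$. Otherwise $\operatorname{Re}\zeta$ is within $\delta$ of some $\mu_i$. By (4.6), the interval lies at distances between $d$ and $11d/10$ from $\mu_i$, for some $d\ge2\delta$. Hence $h\le d/20$ and $|\zeta-\sigma_0|\ge d-\delta\ge10h$.

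Formula (4.4) thus holds on the interval and extends holomorphically to the disc $|\sigma-\sigma_0|\le5h$. On this disc, each linear factor of $\alpha_k$ or $\beta_k$ has modulus between $1/2$ and $3/2$ times its modulus at $\sigma_0$. So $|\tau_k(\sigma)|\le9T$, and the extension is bounded by a number $M=2^{\mathrm{poly}}$ independent of $u$ and $\delta$.

Cauchy's estimate gives $|G^{(\nu)}|/\nu!\le M(4h)^{-\nu}$ on the interval. The interpolation error is at most $M(4h)^{-\nu}(2h)^\nu=M2^{-\nu}$. The total error is at most $\delta\,2^{\mathrm{poly}}+2M2^{-\nu}$. ∎

## 5. Method of comparison of routes.

Section 4 uses the counts $Q_q$, which we must still express as functions of $u$. By (3.3) they are lengths of shortest routes in the acyclic graph of phases with edge lengths $\omega$. In a general graph, even a planar one, the number of different shortest routes can be superpolynomial as a single parameter varies [17]. Here we use the fact that all phases lie on $m$ parallel lines.

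Let $I$ be a set of consecutive junctions. Let $d_I(p,q)$ be the length of a shortest route from $p$ to $q$ that uses only phases of $I$, with $d_I(p,p)=0$. If $I$ is one junction, then $\omega(p,q)=(b_q-e_p)/4$, and the shortest route visits every intermediate phase.

For $|I|\ge2$, let $I'$ and $I''$ be $I$ without its first and without its last junction, respectively. A *short expression* is the length of a route in $I$ made of three parts: at most two edges, then a possibly trivial shortest route within $I'$ or $I''$, then one edge. There are $O(n^5)$ short expressions.

**L7.** *Given the order $\prec$ and the signs of all differences of short expressions, one can find in polynomial time a shortest route in $I$ between any two phases $p\prec q$ of $I$. No other information about $u$ is needed.*

*Proof.* Fix an initial phase $o$. Consider only the phases $q\succeq o$ of $I$, and put $V_q=d_I(o,q)$.

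Apply **L1** to these phases, starting at time $b_o$ from the count $K(0,x-x_o)$. Then (3.3) gives $Q_q=V_q$. The count equals $V_p$ along phase $p$, so (3.2) gives
$$V_p\le V_{p'}+K(t-e_{p'},\,x_p-x_{p'})\qquad\text{if }b_p\le t\le e_p\text{ and }t\ge b_{p'}. \tag{5.1}$$

Call $p\prec q$ *optimal for $q$* if $V_q=V_p+\omega(p,q)$. Among the optimal phases, take those with the least $|x_p-x_q|$. Let the latest of them be the *parent* of $q$. This defines a tree of shortest routes with root $o$.

*Step 1: drawing the tree.* Choose numbers $\theta_q$ that increase strictly along $\prec$, and a continuous nondecreasing function $t(\theta)$ with $t(\theta_q)=b_q$. This auxiliary clock separates phases that begin simultaneously. Put $B_q=(b_q,x_q)$.

For an edge $(p,q)$ define the departure point $E=(t_*,x_p)$ by
$$t_*=e_p\ \text{ if }e_p<b_q,\qquad t_*=\max(b_p,\,b_q-|x_q-x_p|)\ \text{ otherwise}.$$
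Then $b_p\le t_*\le e_p$, and $K(B_q-E)=\omega(p,q)$ by (3.1).

Draw the edge as a continuous curve over $[\theta_p,\theta_q]$ with time coordinate $t(\theta)$. It waits on phase $p$ until $E$, and then follows the segment $EB_q$. If $b_p=b_q$, it traverses that segment uniformly in $\theta$.

*Step 2: tree edges that meet have the same tail.* Suppose that tree edges $(p,q)$ and $(p',q')$ pass through the same point $P=(t,x)$ at a clock value
$$\theta\in(\theta_p,\theta_q]\cap(\theta_{p'},\theta_{q'}].$$
Then $p\prec q'$ and $p'\prec q$. We show that $p=p'$. Let $E$ and $E'$ be the two departure points. If both curves are waiting at $P$, then $p=p'$, because the phases of one junction are disjoint.

Suppose that $P$ lies on both segments. Homogeneity gives $\omega(p,q)=K(P-E)+K(B_q-P)$. Subadditivity and monotonicity give $\omega(p,q')\le K(P-E)+K(B_{q'}-P)$. The same relations hold with primed and unprimed letters exchanged. Hence
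$$\omega(p,q')+\omega(p',q)\le\omega(p,q)+\omega(p',q').$$
It follows that $p$ and $p'$ are both optimal for $q$ and for $q'$. The triangle inequality through $x$ gives
$$|x_{q'}-x_p|+|x_q-x_{p'}|\le|x_q-x_p|+|x_{q'}-x_{p'}| .$$
By the choice of parents, $|x_q-x_p|\le|x_q-x_{p'}|$ and $|x_{q'}-x_{p'}|\le|x_{q'}-x_p|$. So both of these are equalities. The preference for the latest phase now gives $p'\preceq p$ and $p\preceq p'$.

In the remaining case we may suppose that the first curve is waiting at $P$ and that $P$ lies on $E'B_{q'}$. By (5.1), $V_p\le V_{p'}+K(P-E')$. Since $t\le e_p$, we also have $\omega(p,q')\le K(B_{q'}-P)$. Adding these shows that $p$ is optimal for $q'$.

The position $x_p$ lies between $x_{p'}$ and $x_{q'}$. If $x_p\ne x_{p'}$, then $p$ is nearer to $q'$ than its parent is, which is impossible. If $x_p=x_{p'}$ and $p\ne p'$, then $b_{p'}\le t\le e_p$ forces $p'\prec p$. This too contradicts the choice of the parent. So $p=p'$.

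*Step 3: discarding candidates.* For phases $p,p'$, let $y_0$ be their last common ancestor, where a phase counts as its own ancestor. Let $y_0,y_1,\dots,y_k=p$ be the tree route from $y_0$ to $p$. Say that $p$ *shields* $p'$ if $y_2,\dots,y_k$ include phases of both the first and the last junction of $I$.

The parent $p'$ of a phase $q$ is not shielded by any $p\prec q$. Suppose that it were. Then the route to $p$ passes from one extreme junction to the other within $[\theta_{y_2},\theta_p]$. The route to $q$ is defined throughout this interval and stays between those junctions. By the intermediate value theorem the two routes meet there.

At the meeting, the route to $p$ is on an edge with tail $y_j$ for some $j\ge1$, in the half-open sense of Step 2. The route to $q$ is on an edge whose tail is an ancestor of $p'$. By Step 2 these tails coincide. This contradicts the choice of $y_0$.

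*Step 4: building the tree.* Suppose that the tree is known for all phases before $q$. From the tree alone we can list those phases before $q$ that are not shielded by any phase before $q$. By Step 3 the list contains the parent of $q$.

Take $p,p'$ in the list. After at most two edges, each of the two branches from their last common ancestor stays in $I'$ or in $I''$. Being part of a shortest route in $I$, that portion is also shortest in $I'$ or $I''$. Therefore
$$[V_p+\omega(p,q)]-[V_{p'}+\omega(p',q)]$$
is a difference of two short expressions, and the known tree tells us which two. The given signs and the rule for ties now determine the parent of $q$. Induction on $q$ completes the proof. ∎

## 6. Computer algorithm.

We use the following consequence of cylindrical algebraic decomposition [15, Chapter 11]. Fix the number of variables. Given finitely many polynomials with rational coefficients, written densely, one can list all the sign vectors they realize, in time polynomial in their total bit length. In the same time one obtains a point with real algebraic coordinates for each sign vector.

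We begin with the single *cell* $U$. In a *round*, we form on each cell polynomially many rational functions of $u$, each of polynomial size and with a denominator that does not vanish there. We then split the cell according to their signs. By the result just stated, a number of rounds depending only on $m$ takes polynomial time and leaves polynomially many cells.

Since the number of variables is fixed, a sum of polynomially many rational functions of polynomial size has polynomial size. The same holds for their substitution into a polynomial of polynomial size in two variables. These operations will be nested only to a bounded depth.

*Proof of* **R1**. We treat all streams, patches and quadrature intervals simultaneously. We use **L3** and **L6** with polynomially many extra digits, so that all errors in (1.3) add up to at most $2^{-L}$.

1. Two rounds with affine functions determine the phases and their order. They also determine the branch of (3.1) in each $\omega(p,q)$, and the patches of $N^0$ that are defined at each $(b_q,x_q)$. Every $\omega(p,q)$ is now a rational function of $u$.

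2. For $|I|=2,\dots,m$ in turn, one round compares all short expressions, and **L7** gives the shortest routes. Every $d_I(p,q)$ is now a sum of at most $n$ known edge lengths.

3. Let $I$ contain all the junctions. By (3.3),
$$Q_q=\min_{p\preceq q}\,[N^0(b_p,x_p)+d_I(p,q)].$$
One round compares all candidates, taken over $p$ and over the patches of $N^0$. The coefficients of all patches, and hence of all critical polynomials, are now rational in $u$.

4. Two rounds carry out **L5** and detect the critical polynomials that vanish identically. The numbers $\mu_i$ are now rational in $u$.

5. One round compares the $\mu_i$ with $\pm12$ and sorts the points (4.6) together with $\pm1$. The quadrature nodes and weights are now rational in $u$.

6. One round finds the signs of the critical polynomials at the midpoints of the remaining intervals. By **L4** this fixes formula (4.4) on each interval. Its denominators do not vanish at the nodes, by the proof of **L6**.

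On each final cell, the sum of $\Lambda$ and all the quadratures is a rational function of polynomial size. This is $\tilde J$. ∎

*Proof of* **R2**. The minimum is attained by **L2** and the compactness of $U$. Put $\varepsilon=2^{-L}$, and use **R1** with accuracy $\varepsilon/8$.

For a rational $\lambda$, one further round decides whether the set $\{\tilde J\le\lambda\}$ is empty. Since $|J|\le2^{\mathrm{poly}}$, polynomially many bisection steps give a $\lambda$ for which $\{\tilde J\le\lambda\}$ is nonempty and $\{\tilde J\le\lambda-\varepsilon/8\}$ is empty. Then $J^\star\ge\lambda-\varepsilon/4$. We also obtain an algebraic point $u^\circ\in U$ with $J(u^\circ)\le\lambda+\varepsilon/8$.

Enclose $u^\circ$ in a rational box of side $2^{-\mathrm{poly}}$. By **L2**, the side can be chosen so that $J$ varies by at most $\varepsilon/8$ on the intersection of the box with $U$. This intersection is a nonempty rational polytope. Linear programming gives a rational point $u_L$ in it, and (2.2) follows. ∎

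*Proof of* **R3**. Construct the six approximations, with accuracy $\varepsilon/8$, on a common partition. Test whether the inequalities $\tilde J_i\le\lambda_i+\varepsilon/8$ have a common solution. If they have none, then no control satisfies all the bounds $J_i\le\lambda_i$. Otherwise round a solution as in the preceding proof. ∎

## 7. Mathematical questions.

The results concern complexity. The exponents are large and grow with $m$. The algorithm has not been implemented, and we make no claim about its speed in practice.

The problems **O1**, **O2**, **O4** and **O5** do not involve the motion of the air. For **O3** and **O6** we have not treated the full compressible system **E1–E5**, in which the vehicles act on the flow. The constant wind enters only through **L3**. Any other linear dispersion model is covered if its weight is bounded by $2^{\mathrm{poly}(S)}$ and has approximations as in **L3**.

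The question of uniqueness raised in [2] is not settled here. The control $u_L$ is nearly optimal in value, and it need not be close to a particular optimal control. However, the proof of **R2** gives an explicit set, $\{\tilde J\le\lambda+2^{-L-2}\}$, that contains every optimal control. All its points have value within $2^{-L}$ of $J^\star$.

## 8. Conclusions.

For every fixed number of junctions, the six signal control problems of the street canyon, in the form **M1–M4**, can be solved globally with a guaranteed error. The cost is polynomial in the number of digits and in the number of signal cycles. The full search, whose cost is exponential in the number of digits, is therefore not needed.
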